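\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ass}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\vM}{\mathbf{M}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\probc}{\stackrel{\mathrm{P}}{\longrightarrow}}
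\newcommand{\weakc}{\stackrel{\mathrm{w}}{\longrightarrow}}
\newcommand{\dghp}{d_{\mathrm{GHP}}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mass}{mass}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title[Continuum limit of critical rank-one graphs]{A short proof of the continuum limit of critical rank-one random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bhamidi, Sen and Wang showed that the components of the critical rank-one inhomogeneous random graph, with distances scaled by $n^{-1/3}$, converge as measured metric spaces to a rescaling of the Erd\H{o}s--R\'enyi limit. We give a short proof of this theorem, in both the product and the $l^4$ Gromov--Hausdorff--Prokhorov topologies. The key step is a first moment bound on ancestral lines, which shows that heights in a spanning forest are asymptotically proportional to the reflected exploration walk. No limit theorem for random trees, Erd\H{o}s--R\'enyi graphs or component sizes is used. The proof also needs less of the weights: for i.i.d.\ weights, $l^4$ convergence holds with three moments in place of $48+\eps$.
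\end{abstract}

\maketitle

\section{Introduction}

Inhomogeneous random graphs model networks in which some vertices attract more edges than others. A basic question is whether this inhomogeneity can be seen in the large-scale geometry of the graph at its phase transition. We consider the following model, due to Norros and Reittu \cite{NR}.

\smallskip
\noindent{\bf Rank-one model:} Give each vertex $i\in[n]=\{1,\dots,n\}$ a weight $w_i>0$, which may depend on $n$, and put $l_n=\sum_i w_i$. Fix $\lambda\in\bR$. The graph $\cG_n$ contains each edge $\{i,j\}$ independently with probability
\begin{equation}\label{eq:pij}
p_{ij}=1-\exp\Big(-\big(1+\lambda n^{-1/3}\big)\frac{w_iw_j}{l_n}\Big).
\end{equation}

\subsection{Phase transition and scaling limits}
A giant component appears when the limit of $\sum_iw_i^2/l_n$ exceeds one \cite{BJR}. When this limit equals one and the weights have a finite third moment, the largest components have order $n^{2/3}$ vertices. Up to constants, their sizes obey the limit law found by Aldous \cite{Aldous} for the Erd\H{o}s--R\'enyi graph \cite{BHL,Turova}. Bhamidi, Sen and Wang \cite{BSW} proved, under stronger moment conditions, that this universality extends to the metric. The rescaled components converge to the spaces of Addario-Berry, Broutin and Goldschmidt \cite{ABG}, again up to constants.

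\subsection{Motivation and outline}
The walk that explores the graph converges by the martingale central limit theorem. The difficulty is to pass from the walk to distances. Earlier proofs do this by relating the graph to an auxiliary random tree whose scaling limit is known. Our aim is to show that a union bound over paths in the graph is enough. The same bound converts martingale estimates for the walk into estimates for the diameters of the small components, which is what the $l^4$ topology requires.

\smallskip
\noindent{\bf Organization of the paper:} Sections \ref{sec:prelim}--\ref{sec:limit} give the notation, the theorem and the limit. Section \ref{sec:disc} discusses earlier work. The proof occupies Sections \ref{sec:pile}--\ref{sec:finish}, and its main step is Section \ref{sec:height}.

\section{Notation and preliminaries}\label{sec:prelim}

\subsection{Conventions}
We write $\probc$ and $\weakc$ for convergence in probability and in law, and \emph{whp} for ``with probability tending to one''. Processes are right-continuous with left limits. All limit processes are continuous, so their convergence is uniform on compact sets. We put $\osc_I f=\sup_If-\inf_If$, and $B$ denotes a standard Brownian motion.

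We use two classical facts about martingales started at $0$, where $[Y]$ denotes quadratic variation.
\begin{enumerate}[\upshape(i)]
\item {\bf Central limit theorem} \cite[Theorem 7.1.4]{EK}: if the jumps of $Y_n$ are bounded by constants tending to $0$, and $[Y_n](t)\probc\theta^2t$ for each $t$, then $Y_n\weakc\theta B$.
\item {\bf Burkholder--Davis--Gundy inequality} \cite[Theorem 26.12]{Kal}: there is an absolute constant $K_0\ge1$ such that, for $p\in\{2,4\}$ and $T\le\infty$,
\begin{equation}\label{eq:bdg}
\E\sup_{t\le T}|Y(t)|^p\le K_0\,\E\big([Y](T)^{p/2}\big).
\end{equation}
\end{enumerate}

\subsection{Topologies on sequences of measured metric spaces}
Let $M=(M,d,\mu)$ and $M'=(M',d',\mu')$ be compact metric spaces with finite Borel measures. A correspondence is a measurable set $\cR\subset M\times M'$ that projects onto both factors. Its distortion $\dis(\cR)$ is the supremum of $|d(x,y)-d'(x',y')|$ over $(x,x'),(y,y')\in\cR$. As in \cite{ABGM,BSW}, the Gromov--Hausdorff--Prokhorov distance is
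\[
\dghp(M,M')=\inf_{\cR,\pi}\max\Big\{\tfrac12\dis(\cR),\ \|\mu-\pi_1\|_{\mathrm{TV}}+\|\mu'-\pi_2\|_{\mathrm{TV}},\ \pi(\cR^c)\Big\},
\]
where $\pi$ ranges over finite measures on $M\times M'$, with marginals $\pi_1,\pi_2$. The function $\|M\|:=\diam(M)+\mu(M)$ is continuous for this distance. Taking $\cR=M\times M'$ and $\pi=0$ gives
\begin{equation}\label{eq:trivial}
\dghp(M,M')\le\|M\|+\|M'\|.
\end{equation}
Let $\cM$ be the set of sequences $(M_i)_{i\ge1}$ of such spaces with $\sum_i\|M_i\|^4<\infty$. It carries the product topology $\cT_1$, and the finer topology $\cT_2$ of the $l^4$ metric $(\sum_i\dghp(M_i,M_i')^4)^{1/4}$.

\section{Results}\label{sec:results}

Put $\sigma_k(n)=n^{-1}\sum_iw_i^k$ and $w_{\max}=\max_iw_i$.

\begin{ass}\label{ass}
There are constants $\sigma_1,\sigma_2,\sigma_3>0$ such that the following hold.
\begin{enumerate}[\upshape(a)]
\item {\bf Moments:} $\sigma_k(n)=\sigma_k+o(n^{-1/3})$ for $k=1,2$, and $\sigma_3(n)\to\sigma_3$.
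\item {\bf Criticality:} $\sigma_1=\sigma_2$.
\item {\bf Largest weight:} $w_{\max}=o(n^{1/3})$.
\end{enumerate}
\end{ass}

For a component $C$ of $\cG_n$, let $M(C)$ be its vertex set with the graph distance multiplied by $n^{-1/3}$, and with mass $n^{-2/3}w_v$ at each vertex $v$. Let $\cC_n^{(1)},\cC_n^{(2)},\dots$ be the components in decreasing order of their number of vertices, with ties broken arbitrarily. Put $\vM^n(\lambda)=(M(\cC_n^{(i)}):i\ge1)$, padded with one-point spaces of mass zero.

\begin{thm}\label{thm:main}
Let $\vM(\lambda)=(M_i(\lambda):i\ge1)$ be the sequence defined in \eqref{eq:limit}. Then $\vM(\lambda)\in\cM$ almost surely. Under Assumption \ref{ass},
\[
\vM^n(\lambda)\weakc\vM(\lambda)
\]
with respect to {\upshape(i)} the product topology $\cT_1$, and {\upshape(ii)} the $l^4$ topology $\cT_2$.
\end{thm}

\begin{rem}
This contains \cite[Theorem 3.3]{BSW}. That theorem assumes (a), (b) and a polynomial lower bound on $\min_iw_i$. It also assumes, for some $\eta>0$, that $w_{\max}=o(n^{1/6-\eta})$ in part (i) and $w_{\max}=o(n^{1/48-\eta})$ in part (ii).
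\end{rem}

\begin{cor}
Under Assumption \ref{ass}, $n^{-1/3}\max_i\diam(\cC_n^{(i)})\weakc\max_i\diam(M_i(\lambda))$. This and Theorem \ref{thm:main} also hold when the weights are i.i.d.\ copies of a variable $W>0$ with $\E W=\E W^2$ and $\E W^3<\infty$, with $\sigma_k=\E W^k$.
\end{cor}

\begin{proof}
The largest diameter is continuous for $\cT_2$. For i.i.d.\ weights, Assumption \ref{ass} holds almost surely. To see this, apply the Marcinkiewicz--Zygmund strong law with exponent $3/2$ to $W$ and $W^2$, and the usual strong law to $W^3$. The latter also gives $w_{\max}^3=o(n)$.
\end{proof}

\section{Description of the limit}\label{sec:limit}

\subsection{Trees with shortcuts}\label{sec:short}
Let $g,h\ge0$ be continuous functions on a compact interval $I\subset\bR_+$, vanishing at its ends, and let $\cP\subset\bR_+^2$ be locally finite. The real tree coded by $h$ is given by the pseudometric
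\[
d_h(s,t)=h(s)+h(t)-2\inf_{[s\wedge t,s\vee t]}h .
\]
Each $(t,y)\in\cP$ with $t\in I$ and $y<g(t)$ defines a \emph{shortcut} between $t$ and
\begin{equation}\label{eq:tprime}
t'=\inf\{s\ge t:g(s)\le y\}.
\end{equation}
The space $\cG(h,g,\cP)$ is this tree with the two ends of each shortcut identified, carrying the image of Lebesgue measure on $I$. Thus the distance between two points is a minimum over finitely many \emph{routes}. A route is an ordered list of distinct oriented shortcuts, and its length is the sum of the $d_h$-distances travelled before, between and after them.

\subsection{Construction of the scaling limit}
Define
\[
\alpha=\frac{\lambda}{\sigma_1},\qquad\theta=\frac{\sigma_3^{1/2}}{\sigma_1^{3/2}},\qquad c=\frac{2\sigma_1^2}{\sigma_3},
\]
and
\[
X(t)=\theta B(t)+\alpha t-\tfrac12\theta^2t^2,\qquad J(t)=-\min_{[0,t]}X,\qquad R=X+J.
\]
By \cite[Lemma 25]{Aldous} and Brownian scaling, the excursions of $R$ away from $0$ have square-summable lengths. List their intervals $I_i=[t_i^-,t_i^+]$ in decreasing order of their lengths $\vZ=(Z_i:i\ge1)$.

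Let $\tilde\ve_l^\theta$ have the law of a Brownian excursion $\ve_l$ of length $l$, reweighted by a density proportional to $\exp(\theta\int_0^l\ve_l)$. Given $\vZ$, take independent excursions $\tilde\ve^\theta_{Z_i}$ and independent rate one Poisson processes $\cP_i$ on $\bR_+^2$. Set
\begin{equation}\label{eq:limit}
M_i(\lambda)=\cG\big(c\theta\,\tilde\ve^\theta_{Z_i},\ \theta\,\tilde\ve^\theta_{Z_i},\ \cP_i\big).
\end{equation}
This is the definition in \cite[Section 4.4]{BSW}: there $\vZ$ is defined from $\sigma_1X$, and $c\theta=2(\sigma_1/\sigma_3)^{1/2}$. The following known lemma \cite{Aldous,ABG} lets us read the limit directly from $R$.

\begin{lem}\label{lem:limit}
Almost surely the $Z_i$ are distinct, $t_i^->0$ for all $i$, and the $I_i$ are exactly the maximal nondegenerate intervals on which $J$ is constant. If $\cP$ is a rate one Poisson process on $\bR_+^2$ independent of $X$, then $(\cG(cR|_{I_i},R|_{I_i},\cP):i\ge1)$ has the law of $\vM(\lambda)$.
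\end{lem}

\begin{proof}
Stop the path at its hitting time $\tau$ of a level $-x<0$. By Girsanov's theorem, the stopped law of $X$ has density
\[
\exp\Big(\theta^{-2}\int_0^\tau(\alpha-\theta^2t)\,dX(t)-\tfrac12\theta^{-2}\int_0^\tau(\alpha-\theta^2t)^2\,dt\Big)
\]
with respect to that of $\theta B$. As $x$ is arbitrary, the almost sure statements are inherited from Brownian motion.

Since $-\int_0^\tau t\,dX=x\tau+\int_0^\tau(R-J)\,dt$, the density is $\exp(\int_0^\tau R)$ times a function of $J|_{[0,\tau]}$. For $\theta B$, given $J|_{[0,\tau]}$, the excursions before $\tau$ are independent Brownian excursions of the prescribed lengths, multiplied by $\theta$ \cite[Chapter XII]{RY}. The factor $\exp(\int_0^\tau R)$ is a product over these excursions. So for $X$ they are conditionally independent, with the laws of $\theta\tilde\ve_l^\theta$. The path after $\tau$ depends on the past only through $\tau$, so this remains true given all of $J$. Let $x\to\infty$, and note that the restrictions of $\cP$ to disjoint strips are independent.
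\end{proof}

\section{Discussion}\label{sec:disc}

\begin{enumerate}[\upshape(a)]
\item {\bf Earlier proofs:} The proof in \cite{BSW} conditions on the vertex sets of the components and represents each component through a tilted $\mathbf p$-tree. It needs the limit theorem for component sizes \cite{BHL}, an extension of the invariance principle for $\mathbf p$-trees \cite{AMP}, uniform integrability of the tilt, and a tail bound for the height of $\mathbf p$-trees.

The closest work to ours is that of Broutin, Duquesne and Wang \cite{BDW1,BDW2}. They prove convergence in the product topology in much greater generality, covering finite third moments as well as heavy tails. They code the graph by a last-in-first-out queue and embed this queue, through a time change, in a Galton--Watson forest. Heights then converge by the theory of L\'evy trees \cite{DLG}. We keep their queue, and replace the embedding and the tree limit theorems by Section \ref{sec:height}. We do not know of an earlier proof of part (ii) under Assumption \ref{ass}.

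\item {\bf Sources of the ingredients:} The construction in Section \ref{sec:constr} and Lemma \ref{lem:law} are from \cite[Theorem 2.1]{BDW1}; we include a brief martingale proof. The use of such queues to define height processes goes back to Le Gall and Le Jan \cite{LGLJ}. Lemma \ref{lem:walk} is the standard argument with exponential clocks \cite{Aldous,AL,Limic19}.

That heights are asymptotically proportional to the walk is a familiar phenomenon. It was shown by Limic for the M/G/1 queue \cite{Limic01}, by Marckert and Mokkadem for Galton--Watson trees \cite{MM}, and in \cite{AMP} for $\mathbf p$-trees. The first two rest on a law of large numbers for independent ladder heights, and that independence fails in the graph. What we add is the observation that an inequality of many-to-one type (Lemma \ref{lem:chain}) survives, and that it yields both tightness and the law of large numbers.

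The path count in Lemma \ref{lem:late} is the usual bound on subcritical susceptibility. Section \ref{sec:prod} follows \cite{Aldous} in matching excursions, and \cite{ABG,ABGM,BSW} in treating shortcuts.

\item {\bf Role of the assumptions:} Conditions (a) and (b) fix the drift and variance of the walk. Condition (c) says that its jumps vanish. The method is specific to this Brownian regime, since it works by showing that heights and walk have the same limit up to a constant.
\end{enumerate}

\section{Proof preliminaries and outline}\label{sec:pile}

\subsection{Outline of proof}
We picture the queue as a pile of blocks. The total thickness of the pile is the reflected walk, and the number of blocks is the height in a spanning forest of $\cG_n$. This section shows that the thickness converges to $R$. Section \ref{sec:height} shows that the rescaled number of blocks converges to $cR$. Section \ref{sec:tail} bounds the thickness over the small components, and Section \ref{sec:finish} combines these facts.

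Assumption \ref{ass} is in force from now on, and $n$ is large. Put
\[
Q=(1+\lambda n^{-1/3})\frac{n^{4/3}}{l_n},\qquad a_i=Qn^{-2/3}w_i,\qquad s_k=\sum_ia_i^k,\qquad a_{\max}=\max_ia_i .
\]
Then $p_{ij}=1-e^{-a_ia_j/Q}$ and $s_2/Q=(1+\lambda n^{-1/3})\sigma_2(n)/\sigma_1(n)$. Consequently
\begin{equation}\label{eq:asymp}
Q\sim n^{1/3}/\sigma_1,\qquad s_1\sim n^{2/3},\qquad s_2-Q\to\alpha,\qquad s_3\to\theta^2,\qquad a_{\max}\to0 .
\end{equation}

\subsection{Construction of the graph}\label{sec:constr}
Let $\xi_i$, $i\in[n]$, be independent exponential variables with rates $a_i$. At time $\xi_i$, a block labelled $i$, of thickness $a_i$, is placed on top of a pile that is empty at time $0$. The top block wears down at speed $Q$, and is removed when its thickness reaches zero. The other blocks do not change.

Let $R_n(t)$ be the total thickness of the pile at time $t$, and $H_n(t)$ the number of blocks in it. Let $V(t)$ be the top block, with $V(t)=0$ if the pile is empty. We regard $0$ as the floor, with $\xi_0=0$ and $a_0=\infty$; sums over $i$ exclude it. The \emph{wear} of $i\in\{0,\dots,n\}$ is
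\[
u_i(t)=Q\int_0^t\ind\{V(s)=i\}\,ds .
\]
Write $J_n=u_0$. Then
\begin{equation}\label{eq:reflect}
R_n=X_n+J_n,\qquad\text{where}\quad X_n(t)=\sum_ia_i\ind\{\xi_i\le t\}-Qt .
\end{equation}
Since $R_n\ge0$, and $J_n$ grows only when $R_n=0$, we have $J_n(t)=-\inf_{[0,t]}X_n$.

\smallskip
\noindent{\bf Tree edges:} Write $i\to j$, and call $i$ the parent of $j$, if $V(\xi_j-)=i$. This defines a forest on $[n]$, whose roots are the blocks that land on the floor. At time $t$ the pile consists of $V(t)$ and its ancestors. Each tree $C$ therefore corresponds to a maximal interval $I(C)$ on which $R_n>0$, and $J_n$ is constant on $I(C)$. For $s\le t$ in $I(C)$, the blocks common to the piles at times $s$ and $t$ are the lowest $\min_{[s,t]}H_n$. Hence
\begin{equation}\label{eq:treedist}
\text{the tree distance between $V(s)$ and $V(t)$ is }d_{H_n}(s,t).
\end{equation}
Block $i$ is on top for a total time $a_i/Q=n^{-2/3}w_i$. So $V$ maps Lebesgue measure on $I(C)$ to the rescaled weight measure on $C$.

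\smallskip
\noindent{\bf Surplus edges:} Let $\cP$ be an independent rate one Poisson process on $\bR_+^2$. For each $(t,y)\in\cP$ with $y<R_n(t)$, join $V(t)$ to the block found at level $y$ of the pile at time $t$. Almost surely this block is $V(t_n')$, where
\begin{equation}\label{eq:tnprime}
t_n'=\inf\{s\ge t:R_n(s)\le y\}.
\end{equation}
Discard loops and merge parallel edges. Surplus edges stay within trees, so the components have the same vertex sets as the trees. Let $(\cF_t)$ be the filtration generated by the arrivals and the points of $\cP$ up to time $t$.

\begin{lem}\label{lem:law}
For any positive $Q,a_1,\dots,a_n$, the resulting graph contains the edges $\{i,j\}$ independently with probabilities $1-e^{-a_ia_j/Q}$. In particular, we may take it to be $\cG_n$.
\end{lem}

\begin{proof}
Let $b_j=a_j-u_j$ be the current thickness of block $j$. While $i$ is on top, edges between $i$ and $j\neq i$ are created at rate $b_j$. This is the rate $a_j$ of the clock $\xi_j$ if $j$ has not arrived, the rate at which $\cP$ hits $j$ if $j$ is in the pile, and zero if $j$ has been removed. So edges between $i$ and $j$ are created at rate
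\[
\ind\{V=i\}\,b_j+\ind\{V=j\}\,b_i=-\frac1Q\frac{d}{dt}(b_ib_j).
\]
Fix a set $F$ of pairs, and let $\Gamma(t)$ count the edges created on $F$ by time $t$, with multiplicity. It has unit jumps and compensator $\Lambda(t)=\sum_{\{i,j\}\in F}(a_ia_j-b_i(t)b_j(t))/Q$. Therefore
\[
\ind\{\Gamma(t)=0\}e^{\Lambda(t)}=1-\int_0^t\ind\{\Gamma(s-)=0\}e^{\Lambda(s)}\,d(\Gamma-\Lambda)(s)
\]
is a bounded martingale. Every block is eventually removed, so $\Lambda(\infty)=\sum_Fa_ia_j/Q$ is deterministic. Thus $\pr(\Gamma(\infty)=0)=\prod_Fe^{-a_ia_j/Q}$. These probabilities determine the law of the graph.
\end{proof}

\subsection{Convergence of the walk}
Define
\[
N_n(t)=n^{-2/3}\sum_i\ind\{\xi_i\le t\},\qquad S_n(t)=\sum_ia_i^2\ind\{\xi_i\le t\}.
\]
The martingale $Y_n(t)=\sum_ia_i\big(\ind\{\xi_i\le t\}-a_i(t\wedge\xi_i)\big)$ has $[Y_n]=S_n$, and
\begin{equation}\label{eq:decomp}
X_n(t)=Y_n(t)+\int_0^t\big(s_2-Q-S_n(s)\big)\,ds .
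\end{equation}

\begin{lem}\label{lem:walk}
Uniformly on compact sets, $N_n(t)\probc t$ and $S_n(t)\probc\theta^2t$. Moreover, $(X_n,J_n,R_n)\weakc(X,J,R)$.
\end{lem}

\begin{proof}
Let $f_i=n^{-2/3}$ or $f_i=a_i^2$. Since $a_{\max}\to0$, the sum $\sum_if_i\ind\{\xi_i\le t\}$ has mean $(1+o(1))\,t\sum_if_ia_i$. Its variance is at most $\max_if_i$ times its mean. With \eqref{eq:asymp} this gives the first claim for fixed $t$, and monotonicity makes it uniform. The martingale central limit theorem now gives $Y_n\weakc\theta B$, and the rest follows from \eqref{eq:decomp} and \eqref{eq:reflect}.
\end{proof}

\section{Scaling limit of the height process}\label{sec:height}

Put $\bar H_n=n^{-1/3}H_n$. The aim of this section is the following result.

\begin{prop}\label{prop:height}
For every $T>0$, $\sup_{[0,T]}|\bar H_n-cR_n|\probc0$.
\end{prop}

\subsection{A first moment bound for ancestral lines}
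Let $\eta_1,\eta_2,\dots$ be i.i.d.\ with density
\[
f(y)=\frac1{s_2}\sum_ia_i\ind\{0<y<a_i\}.
\]
Put $m=\E\eta_1=s_3/(2s_2)$ and $\nu=s_2/Q$. By \eqref{eq:asymp}, and since $\eta_1\le a_{\max}$,
\begin{equation}\label{eq:eta}
n^{1/3}m\to1/c,\qquad\nu=1+O(n^{-1/3}),\qquad\operatorname{Var}\eta_1\le a_{\max}m,\qquad\nu f\le s_1/Q=O(n^{1/3}).
\end{equation}

If $i\to j$, let $U_j=u_i(\xi_j)$ be the wear of $i$ when $j$ lands on it. For $k\ge1$, a \emph{$k$-chain} from $i_0\in\{0,\dots,n\}$ is a sequence $i_0\to i_1\to\dots\to i_{k+1}$. Its \emph{profile} is $(y_1,\dots,y_k)$, where $y_h=a_{i_h}-U_{i_{h+1}}$. These are the thicknesses of $i_1,\dots,i_k$ throughout the time that $i_{k+1}$ is in the pile.

\begin{lem}\label{lem:chain}
Fix $i_0\in\{0,\dots,n\}$, $x>0$ and a Borel set $D\subset\bR^k$. The expected number of $k$-chains from $i_0$ with $U_{i_1}\le x$ and profile in $D$ is at most
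\[
\frac{xs_1}{Q}\,\nu^k\,\pr\big((\eta_1,\dots,\eta_k)\in D\big).
\]
\end{lem}

\begin{proof}
Block $j$ arrives at rate at most $a_j$. So for $i\ne j$ and measurable $\varphi\ge0$,
\[
\E\big[\ind\{i\to j\}\varphi(U_j)\mid\cF_{\xi_i}\big]
\le\E\Big[\int_{\xi_i}^\infty a_j\ind\{V(t)=i\}\varphi(u_i(t))\,dt\Bigm|\cF_{\xi_i}\Big]
=\frac{a_j}{Q}\int_0^{a_i}\varphi(u)\,du .
\]
Fix distinct $i_0,\dots,i_{k+1}$. The event $\{i_0\to\dots\to i_h\}$, and the values of $U_{i_1},\dots,U_{i_h}$ on it, are determined by time $\xi_{i_h}$. We may thus condition successively at the times $\xi_{i_k},\dots,\xi_{i_0}$. The probability that our sequence is a chain of the required kind is then at most
\[
x\,\frac{a_{i_{k+1}}}{Q}\int_D\ \prod_{h=1}^k\frac{a_{i_h}}{Q}\ind\{0<y_h<a_{i_h}\}\,dy .
\]
Summing over $i_{k+1}$ gives the factor $s_1/Q$, and summing over $i_h$ gives the factor $\nu f(y_h)$.
\end{proof}

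\subsection{Tightness of the height process}
We first use only that $f$ is bounded. Put $\delta_n=n^{-1/3}\log n$.

\begin{lem}\label{lem:thin}
There is a constant $A$ such that whp, for all $t\ge0$ and all compact intervals $I\subset\bR_+$,
\begin{align}
\bar H_n(t)&\le A\big(R_n(t)+\delta_n\big),\label{eq:dom}\\
\osc_I\bar H_n&\le A\big(\osc_IR_n+a_{\max}+\delta_n\big).\label{eq:osc}
\end{align}
\end{lem}

\begin{proof}
Let $k=\lceil\log n\rceil$ and $z=e^{-3}kQ/s_1$. The simplex $\{y\in\bR_+^k:\sum y_h\le z\}$ has volume $z^k/k!\le(ez/k)^k$, and $\nu f\le s_1/Q$. Hence
\[
\nu^k\,\pr(\eta_1+\dots+\eta_k\le z)\le e^{-2k}\le n^{-2}.
\]
Apply Lemma \ref{lem:chain} with $x=a_{i_0}$ and sum over $i_0\in[n]$. The expected number of $k$-chains with $i_0\neq0$ whose profile sums to at most $z$ is at most $s_1^2/(Qn^2)=O(1/n)$. So whp there is none, which we now assume.

Consider $h$ consecutive blocks of the pile at any time, with total thickness $y$. Leaving out the lowest and the highest, they contain at least $(h-k-1)/k$ disjoint groups of $k$ consecutive blocks. Each group has thickness more than $z$. So $h\le k+1+ky/z$. As $k/z=O(n^{1/3})$, there is a constant $A$ with
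\begin{equation}\label{eq:run}
n^{-1/3}h\le A(y+\delta_n).
\end{equation}
Applied to the whole pile, this is \eqref{eq:dom}.

For \eqref{eq:osc}, let $s$ minimize $H_n$ on $I$. The blocks below the top one at time $s$ stay in the pile, unchanged, throughout $I$. Their total thickness is at least $R_n(s)-a_{\max}$. At any time $t\in I$ there are at least $H_n(t)-H_n(s)$ further blocks, of total thickness at most $R_n(t)-R_n(s)+a_{\max}$. Apply \eqref{eq:run} to these.
\end{proof}

\subsection{Proof of Proposition \ref{prop:height}}
Put $\Delta_n=R_n-mH_n$. Since $n^{1/3}m\to1/c$ and $\sup_{[0,T]}R_n$ is tight, it suffices to show that $\sup_{[0,T]}|\Delta_n|\probc0$.

Fix $\eps>0$, and call block $j$ \emph{bad} if $|\Delta_n(\xi_j-)|>\eps$. Roots are not bad. If $H_n(\xi_j-)=k\ge1$, then $j$ ends a $k$-chain from the floor, for which
\[
U_{i_1}=J_n(\xi_j)\qquad\text{and}\qquad\Delta_n(\xi_j-)=\sum_{h=1}^k(y_h-m).
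\]
Fix $K>0$. By Lemma \ref{lem:chain}, Chebyshev's inequality and \eqref{eq:eta}, the expected number of bad blocks with $J_n(\xi_j)\le K$ and $\bar H_n(\xi_j-)\le K$ is at most
\[
\frac{Ks_1}{Q}\sum_{k\le Kn^{1/3}}\nu^k\,\frac{k\,a_{\max}m}{\eps^2}=O(a_{\max}n^{2/3})=o(n^{2/3}).
\]
Both $J_n(T)$ and $\sup_{[0,T]}\bar H_n$ are tight, by Lemma \ref{lem:walk} and \eqref{eq:dom}. As $K$ is arbitrary, only $o_P(n^{2/3})$ bad blocks arrive by time $T$.

Cut $[0,T]$ into $L$ equal intervals. By Lemma \ref{lem:walk}, $(T/L+o_P(1))n^{2/3}$ blocks arrive in the interior of each. So whp each interval receives a block that is not bad. Taking maxima over the $L$ intervals and using \eqref{eq:osc}, we get whp
\[
\sup_{[0,T]}|\Delta_n|\le\eps+\max_I\osc_I\Delta_n\le\eps+(1+An^{1/3}m)\max_I\osc_IR_n+o(1).
\]
The process $R_n$ has a continuous limit. So the result follows on letting $n\to\infty$, then $L\to\infty$, then $\eps\to0$. \qed

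\section{Bounds for the small components}\label{sec:tail}

For a component $C$, let $|C|$ be its number of vertices, and let $\mass(C)=\sum_{i\in C}a_i/Q$ be the length of $I(C)$. Put
\[
R^*(C)=\sup_{I(C)}R_n,\qquad S(C)=\sum_{i\in C}a_i^2 .
\]
By \eqref{eq:dom}, diameters are controlled by $R^*$, which we now estimate. Let $\xi_i'$ be the time at which block $i$ is removed. Whether $i$ is a root is known at time $\xi_i$, so
\[
Y^i(t)=\ind\{0\to i\}\big(Y_n(t\wedge\xi_i')-Y_n(t\wedge\xi_i)\big)
\]
is a martingale. If $i$ is the root of $C$, then $I(C)=[\xi_i,\xi_i')$ and $a_i^2+[Y^i](\infty)=S(C)$. Also, by \eqref{eq:decomp},
\begin{equation}\label{eq:exc}
R_n(t)=a_i+Y^i(t)+\int_{\xi_i}^t\big(s_2-Q-S_n(s)\big)\,ds,\qquad t\in I(C).
\end{equation}

\begin{lem}[Early components]\label{lem:early}
For each $T>0$, $\ \E\sum_{C:\,I(C)\subset[0,T]}R^*(C)^2=O(1)$.
\end{lem}

\begin{proof}
For such a component, with root $i$, \eqref{eq:exc} gives
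\[
R^*(C)\le a_i+\sup_{[0,T]}|Y^i|+|s_2-Q|\mass(C).
\]
The sum of $a_i^2+[Y^i](T)$ over the roots that arrive by time $T$ is $S_n(T)$, whose mean is at most $s_3T$. By \eqref{eq:bdg} with $p=2$, the expectation in the lemma is at most $3K_0s_3T+3(s_2-Q)^2T^2$.
\end{proof}

\begin{lem}[Late components]\label{lem:late}
Let $\sum'$ denote the sum over components whose root arrives after time $T$. For every $\eps>0$,
\[
\lim_{T\to\infty}\limsup_{n\to\infty}\pr\Big(\sum\nolimits'\big(n^{-4/3}|C|^2+\mass(C)^2+R^*(C)^4\big)>\eps\Big)=0 .
\]
\end{lem}

\begin{proof}
Let $T>2|\alpha|/\theta^2$. By Lemma \ref{lem:walk}, the event
\[
\cE=\{s_2-Q-S_n(T)\le-\theta^2T/2\}\in\cF_T
\]
holds whp. On $\cE$ the integrand in \eqref{eq:exc} is negative after time $T$, so $R^*(C)\le a_i+\sup|Y^i|$ for a late component with root $i$. Applying \eqref{eq:bdg} with $p=4$ to the martingales $\ind_\cE\ind\{\xi_i>T\}Y^i$ gives
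\begin{equation}\label{eq:four}
\E\Big[\ind_\cE\sum\nolimits'R^*(C)^4\Big]\le8K_0\,\E\Big[\ind_\cE\sum\nolimits'S(C)^2\Big].
\end{equation}

Let $\tau$ be the first time in $[T,\infty)$ at which the pile is empty. Given $\cF_\tau$, the construction starts afresh with the blocks in $\mathcal U=\{i:\xi_i>\tau\}$. By Lemma \ref{lem:law}, the late components form a graph on $\mathcal U$ with independent edges of probabilities at most $a_ia_j/Q$. On $\cE$ we have $\sum_{v\in\mathcal U}a_v^2\le s_2-S_n(T)\le Q-\theta^2T/2$. So a union bound over paths gives, on $\cE$ and for distinct $i,j\in\mathcal U$,
\[
\pr(i\text{ and }j\text{ are connected}\mid\cF_\tau)\le\frac{a_ia_j}{Q}\sum_{k\ge0}\Big(\sum_{v\in\mathcal U}\frac{a_v^2}{Q}\Big)^k\le\frac{2a_ia_j}{\theta^2T}.
\]
Put $\phi_i=n^{-2/3}+a_i/Q+a_i^2$, so that $\sum_{i\in C}\phi_i=n^{-2/3}|C|+\mass(C)+S(C)$. Expanding the square,
\[
\E\Big[\ind_\cE\sum\nolimits'\Big(\sum_{i\in C}\phi_i\Big)^2\Big]\le\sum_i\phi_i^2+\frac{2}{\theta^2T}\Big(\sum_i\phi_ia_i\Big)^2 .
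\]
By \eqref{eq:asymp}, $\sum_i\phi_i^2\le3(n^{-1/3}+s_2/Q^2+a_{\max}s_3)\to0$ and $\sum_i\phi_ia_i\to2+\theta^2$. The right side thus converges to a constant multiple of $1/T$. Combine this with \eqref{eq:four} and Markov's inequality.
\end{proof}

\section{Completing the proof of Theorem \ref{thm:main}}\label{sec:finish}

The path $X_n$ determines the pile up to the labels of the blocks. By Lemma \ref{lem:walk}, Proposition \ref{prop:height} and Skorokhod's representation theorem, we may assume that almost surely, uniformly on compact sets,
\begin{equation}\label{eq:as}
(J_n,R_n,\bar H_n)\to(J,R,cR)\qquad\text{and}\qquad N_n(t)\to t .
\end{equation}
We use the same independent Poisson process $\cP$ for every $n$. By Lemma \ref{lem:limit}, we may take $M_i(\lambda)=\cG(cR|_{I_i},R|_{I_i},\cP)$. We prove convergence in probability under this coupling.

\subsection{Convergence in the product topology}\label{sec:prod}
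\mbox{}

\smallskip
\noindent{\bf Matching components with excursions:} For large $n$, let $C_n^i$ be the component whose interval contains the midpoint of $I_i$. Almost surely the ends of $I(C_n^i)$ converge to $t_i^-$ and $t_i^+$. Indeed, fix a small $\eps>0$. Eventually $R_n>0$ on $[t_i^-+\eps,t_i^+-\eps]$, so $I(C_n^i)$ contains this interval. On the other hand, Lemma \ref{lem:limit} gives
\[
J(t_i^--\eps)<J(t_i^-)=J(t_i^+)<J(t_i^++\eps).
\]
As $J_n$ is constant on $I(C_n^i)$, eventually that interval contains neither $t_i^--\eps$ nor $t_i^++\eps$.

Let $\cS_n(k,T)$ be the set of components other than $C_n^1,\dots,C_n^k$ whose root arrives by time $T$. Then almost surely
\begin{equation}\label{eq:rest}
\limsup_{n\to\infty}\max_{C\in\cS_n(k,T)}\mass(C)\le Z_{k+1}.
\end{equation}
Otherwise, along a subsequence, there are such components with masses at least some $z>Z_{k+1}$ and with starting times converging to some $t$. Then $J$ is constant on $[t,t+z]$, so $[t,t+z]\subset I_i$ for some $i\le k$. The intervals of these components would eventually meet $I(C_n^i)$, which is impossible.

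Next, $n^{-2/3}|C|$ is the sum of the jumps of $N_n$ in $I(C)$. By \eqref{eq:as} it equals $\mass(C)+o(1)$, uniformly over components explored in a bounded time interval. So $n^{-2/3}|C_n^i|\to Z_i$, and \eqref{eq:rest} also holds with $n^{-2/3}|C|$ in place of $\mass(C)$. By Lemma \ref{lem:late}, if $T$ and then $n$ are large, then with probability close to one every component starting after $T$ has $n^{-2/3}|C|<Z_{k+1}$. Since $Z_1>\dots>Z_{k+1}$, we conclude that for every $k$,
\begin{equation}\label{eq:rank}
\text{whp}\qquad\cC_n^{(i)}=C_n^i\quad\text{for all }i\le k .
\end{equation}

\smallskip
\noindent{\bf Convergence of one component:} Fix $i$. Almost surely no point of $\cP$ lies on the graph of $R$, and no ordinate of a point is one of the countably many local minimum values of $R$. So for large $n$, the points $(t,y)$ that create surplus edges in $C_n^i$ are exactly the finitely many points that create shortcuts in $M_i(\lambda)$. For each of them, define $t'$ by \eqref{eq:tprime} with $g=R$, and $t_n'$ by \eqref{eq:tnprime}. Then $R>y$ on $[t,t')$, and $R$ takes values below $y$ arbitrarily soon after $t'$. Hence $t_n'\to t'$.

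Let $\psi_n$ be the increasing affine map from $[t_i^-,t_i^+)$ onto $I(C_n^i)$. It converges uniformly to the identity. By \eqref{eq:treedist} and \eqref{eq:as}, the rescaled tree distance between $V(\psi_n(s))$ and $V(\psi_n(t))$ converges to $d_{cR}(s,t)$, uniformly in $s,t$. Their distance in $M(C_n^i)$ is a minimum over the same finite set of routes as in Section \ref{sec:short}, with each shortcut now costing $n^{-1/3}$. The ends of the shortcuts converge and $d_{cR}$ is uniformly continuous on $I_i^2$. So this distance converges uniformly to the distance between $q(s)$ and $q(t)$, where $q:I_i\to M_i(\lambda)$ is the projection.

Consider the map $s\mapsto(V(\psi_n(s)),q(s))$ on $[t_i^-,t_i^+)$. Since $q(t_i^+)=q(t_i^-)$, its range is a correspondence, and we have shown that its distortion tends to $0$. The image $\pi$ of Lebesgue measure is carried by this range. Its second marginal is the measure of $M_i(\lambda)$. Its first marginal is $Z_i/\mass(C_n^i)$ times the measure of $M(C_n^i)$, and this ratio tends to $1$. Thus $\dghp(M(C_n^i),M_i(\lambda))\to0$ almost surely. By \eqref{eq:rank},
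\begin{equation}\label{eq:prod}
\dghp\big(M(\cC_n^{(i)}),M_i(\lambda)\big)\probc0\qquad\text{for every }i,
\end{equation}
which proves part (i).

\subsection{Convergence in the $l^4$ topology}
We claim that for every $\eps>0$,
\begin{equation}\label{eq:tail}
\lim_{k\to\infty}\limsup_{n\to\infty}\pr\Big(\sum_{i>k}\|M(\cC_n^{(i)})\|^4>\eps\Big)=0 .
\end{equation}
By \eqref{eq:dom}, whp every component satisfies $\diam M(C)\le2A(R^*(C)+\delta_n)$. There are at most $n$ components, and $n\delta_n^4\to0$. So it suffices to prove \eqref{eq:tail} with $\|M(C)\|^4$ replaced by $R^*(C)^4+\mass(C)^4$.

By Lemma \ref{lem:late}, the contribution of the components starting after time $T$ is as small as we wish, in probability, once $T$ is large. Fix such a $T$. By \eqref{eq:rank}, whp the other components in the sum belong to $\cS_n(k,T)$. Put
\[
\rho_{n,k}=\max_{C\in\cS_n(k,T)}\big(R^*(C)+\mass(C)\big).
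\]
The process $R_n$ vanishes just before each $I(C)$, and converges to a continuous function. So \eqref{eq:rest} and $Z_k\to0$ give $\lim_k\limsup_n\rho_{n,k}=0$ almost surely. When $\rho_{n,k}\le1$, the components in $\cS_n(k,T)$ are finished by time $T+1$, and they contribute at most
\[
\rho_{n,k}^2\Big(\sum_{C:\,I(C)\subset[0,T+1]}R^*(C)^2+(T+1)^2\Big).
\]
The second factor does not depend on $k$, and is tight by Lemma \ref{lem:early}. This proves \eqref{eq:tail}.

By \eqref{eq:prod} and the continuity of $\|\cdot\|$, applied to finite partial sums,
\[
\pr\Big(\sum_{i>k}\|M_i(\lambda)\|^4>\eps\Big)\le\liminf_{n\to\infty}\pr\Big(\sum_{i>k}\|M(\cC_n^{(i)})\|^4>\eps\Big),
\]
and the right side tends to $0$ as $k\to\infty$. In particular $\vM(\lambda)\in\cM$ almost surely. Now use \eqref{eq:prod} for $i\le k$, and \eqref{eq:trivial} with these two tail bounds for $i>k$. This gives
\[
\sum_{i\ge1}\dghp\big(M(\cC_n^{(i)}),M_i(\lambda)\big)^4\probc0,
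\]
which proves part (ii). \qed

\begin{thebibliography}{99}

\bibitem{ABG} L. Addario-Berry, N. Broutin and C. Goldschmidt, \emph{The continuum limit of critical random graphs}, Probab. Theory Related Fields 152 (2012), 367--406.

\bibitem{ABGM} L. Addario-Berry, N. Broutin, C. Goldschmidt and G. Miermont, \emph{The scaling limit of the minimum spanning tree of the complete graph}, Ann. Probab. 45 (2017), 3075--3144.

\bibitem{Aldous} D. Aldous, \emph{Brownian excursions, critical random graphs and the multiplicative coalescent}, Ann. Probab. 25 (1997), 812--854.

\bibitem{AL} D. Aldous and V. Limic, \emph{The entrance boundary of the multiplicative coalescent}, Electron. J. Probab. 3 (1998), 1--59.

\bibitem{AMP} D. Aldous, G. Miermont and J. Pitman, \emph{The exploration process of inhomogeneous continuum random trees, and an extension of Jeulin's local time identity}, Probab. Theory Related Fields 129 (2004), 182--218.

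\bibitem{BHL} S. Bhamidi, R. van der Hofstad and J. van Leeuwaarden, \emph{Scaling limits for critical inhomogeneous random graphs with finite third moments}, Electron. J. Probab. 15 (2010); arXiv:0907.4279.

\bibitem{BSW} S. Bhamidi, S. Sen and X. Wang, \emph{Continuum limit of critical inhomogeneous random graphs}, Probab. Theory Related Fields 169 (2017), 565--641; arXiv:1404.4118.

\bibitem{BJR} B. Bollob\'as, S. Janson and O. Riordan, \emph{The phase transition in inhomogeneous random graphs}, Random Structures Algorithms 31 (2007), 3--122.

\bibitem{BDW1} N. Broutin, T. Duquesne and M. Wang, \emph{Limits of multiplicative inhomogeneous random graphs and L\'evy trees: the continuum graphs}, Ann. Appl. Probab. 32 (2022); arXiv:1804.05871.

\bibitem{BDW2} N. Broutin, T. Duquesne and M. Wang, \emph{Limits of multiplicative inhomogeneous random graphs and L\'evy trees: limit theorems}, Probab. Theory Related Fields 181 (2021); arXiv:2002.02769.

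\bibitem{DLG} T. Duquesne and J.-F. Le Gall, \emph{Random trees, L\'evy processes and spatial branching processes}, Ast\'erisque 281 (2002).

\bibitem{EK} S. Ethier and T. Kurtz, \emph{Markov Processes: Characterization and Convergence}, Wiley, 1986.

\bibitem{Kal} O. Kallenberg, \emph{Foundations of Modern Probability}, 2nd ed., Springer, 2002.

\bibitem{LGLJ} J.-F. Le Gall and Y. Le Jan, \emph{Branching processes in L\'evy processes: the exploration process}, Ann. Probab. 26 (1998), 213--252.

\bibitem{Limic01} V. Limic, \emph{A LIFO queue in heavy traffic}, Ann. Appl. Probab. 11 (2001), 301--331.

\bibitem{Limic19} V. Limic, \emph{The eternal multiplicative coalescent encoding via excursions of L\'evy-type processes}, Bernoulli 25 (2019); arXiv:1812.04436.

\bibitem{MM} J.-F. Marckert and A. Mokkadem, \emph{The depth first processes of Galton--Watson trees converge to the same Brownian excursion}, Ann. Probab. 31 (2003), 1655--1678.

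\bibitem{NR} I. Norros and H. Reittu, \emph{On a conditionally Poissonian graph process}, Adv. in Appl. Probab. 38 (2006), 59--75.

\bibitem{RY} D. Revuz and M. Yor, \emph{Continuous Martingales and Brownian Motion}, 3rd ed., Springer, 1999.

\bibitem{Turova} T. Turova, \emph{Diffusion approximation for the components in critical inhomogeneous random graphs of rank 1}, Random Structures Algorithms 43 (2013); arXiv:0907.0897.

\end{thebibliography}

\end{document}
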